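\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bW}{\overline{W}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of orbital stability of viscous shocks]{A short proof of orbital stability of Lax and undercompressive viscous shock waves under $L^1\cap H^4$ perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yang and Zumbrun that spectrally stable Lax and undercompressive viscous shocks are nonlinearly orbitally stable under perturbations in $L^1\cap H^s$, $s\geq 4$. The nonlinear argument uses only the size of a kernel and its integrals in each of its three variables. This removes both the Strichartz-type estimates of the original proof and the Gaussian Green function bounds on which that proof rests.
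\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}
In this note, we reprove the theorem of Yang and Zumbrun \cite{YZ2} on orbital stability of viscous shocks of arbitrary amplitude under integrable perturbations. For Lax waves, the result goes back to Mascia and Zumbrun \cite{MZ1,MZ2}. Before \cite{YZ2}, the general theory of undercompressive waves required data decaying like $(1+|x|)^{-3/2}$ \cite{HZ,RZ}.

Let $\bar U(x)$, with limits $\bar U_\pm$ at $\pm\infty$, be a standing wave of
\begin{equation}\label{sys}
F^0(U)_t+F^1(U)_x=(B(U)U_x)_x,\qquad B=\begin{pmatrix}0&0\\0&b\end{pmatrix},
\end{equation}
where $U\in\R^n$ and $b\in\R^{r\times r}$. The structural assumptions are:

\medskip
(A1) $dF^1(\bar U_\pm)$, $dF^1_{11}$ and $dF^0$ are symmetric, and $dF^0>0$;

(A2) the kernel of $B(dF^0)^{-1}(\bar U_\pm)$ contains no eigenvector of $A_\pm:=dF^1(dF^0)^{-1}(\bar U_\pm)$;

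(A3) $b>0$.

\medskip\noindent
As in \cite{YZ2}, we work in the class of systems of \cite{Z1}, with the standing hypotheses of that theory (listed in \cite[\S1]{RZ}). Thus the coefficients are smooth, and the eigenvalues $a_j^\pm$ of $A_\pm$ are distinct and nonzero. Along the profile, endstates included, the speeds of the hyperbolic part (the eigenvalues of $A_*$ in Section \ref{s:pert}) are nonzero, of one sign, and of constant multiplicity.

Let $i_\pm$ be the number of negative $a_j^\pm$. The shock is of Lax type if $i_+=i_-+1$, and undercompressive if $i_+\leq i_-$. In either case we assume:

\medskip
(H1) the profile connecting $\bar U_\pm$ is unique up to translation;

($\mathcal D$) the Evans function $D$ has a simple zero at $\lambda=0$ and no other zero in $\Re\lambda\geq0$.

\medskip\noindent
The definition of $D$ near the origin is recalled in \eqref{evans}. Throughout, $\jb t:=1+|t|$, and $\lesssim$ denotes inequality up to a constant depending only on the system, the profile and $s$.

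\subsection{Main result}
\begin{theorem}[{\cite[Theorem 1.1]{YZ2}}]\label{main}
Let $\bar U$ be a Lax or undercompressive profile satisfying {\rm (A1)--(A3)}, {\rm (H1)} and $(\mathcal D)$, and let $s\geq4$. If $|u_0|_{L^1\cap H^s}\leq\eps$ with $\eps$ small enough, then the solution $\tilde U$ of \eqref{sys} with data $\bar U+u_0$ is global. With the phase $\delta$ of \eqref{delta}, the perturbation $u(x,t):=\tilde U(x+\delta(t),t)-\bar U(x)$ satisfies, for $t\geq0$ and $2\leq p\leq\infty$,
\begin{equation}\label{rates}
\begin{aligned}
|u(t)|_{H^s}&\lesssim\eps\jb t^{-1/4},&\qquad |u(t)|_{L^p}+|u_x(t)|_{L^p}&\lesssim\eps\jb t^{-\frac12(1-\frac1p)},\\
|\dot\delta(t)|&\lesssim\eps\jb t^{-1/2},& |\delta(t)|&\lesssim\eps,
\end{aligned}
\end{equation}
together with the vertical estimate
\begin{equation}\label{vert}
\sup_x\int_0^\infty\jb t^{-1/2}|u(x,t)|\,dt\lesssim\eps.
\end{equation}
\end{theorem}

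\subsection{Discussion and open problems}
For an undercompressive wave, the nonlinear flux near the shock acts as a source of mass. The rates \eqref{rates} bound this source by $\jb t^{-1}$, which just fails to be integrable. The idea of recovering integrability from \eqref{vert} is due to Yang and Zumbrun \cite{YZ1,YZ2}, and we keep it. Their proof starts from the pointwise Green function bounds of the long paper \cite{MZ1}. It adds three Strichartz-type estimates, proved partly in \cite{YZ1}, and then treats $u$, $u_x$, $\delta$, $\dot\delta$ and \eqref{vert} one after another, carrying all five in the iteration. A scheme of this kind is used for relaxation shocks in \cite{ABYZ}.

We make three simplifications. First, \eqref{vert} follows from the decay rates by Tonelli's theorem and one use of the Cauchy--Schwarz inequality, so neither it nor $|\delta|$ need be carried in the iteration. Second, $\dot\delta$ and the slowly decaying parts of $u$ and $u_x$ share one scalar majorant, which is estimated once. The remaining part of $u$ is never differentiated. Third, these steps use only the four bounds \eqref{adm}, for which Gaussian tails are unnecessary. The required linear estimates therefore follow by integration by parts on the imaginary axis, with no saddle-point analysis and no high-frequency expansion. We prove them in Section \ref{s:aux}. A reader who grants the Green function bounds, as \cite{YZ2} does, may skip that section (Remark \ref{oldrmk}); the proof is then just Section \ref{s:nonlin}.

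We quote local existence, exponential convergence of the profile, the damping estimate of \cite{Z1}, and three standard facts (F1)--(F3) about the linearized operator. The splitting of the semigroup, the expansion of the resolvent in slow and fast modes, and the formula for the phase come from \cite{ZH,MZ1,MZ2}. Treating high frequencies by energy estimates alone is an idea of \cite{Z1,Z2}, credited in \cite{Z2} to a suggestion arising from work of M.~Williams. The flux variables originate with Goodman; see \cite{BHLZ}.

We do not address the two further problems raised in \cite{YZ2} for viscous shocks and $L^1$ data: convergence of the phase for undercompressive waves, and stability of overcompressive waves.

\section{Preliminaries}\label{s:prelim}

\subsection{Nonlinear perturbation equations}\label{s:pert}
In the variable $W=F^0(U)$, system \eqref{sys} reads
\[
W_t+\tilde F(W)_x=(\tilde B(W)W_x)_x,\qquad \tilde B=\begin{pmatrix}0&0\\b_1&b_2\end{pmatrix},\qquad \det b_2\neq0 .
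\]
The profile $\bW=F^0(\bar U)$ converges exponentially at $\pm\infty$, as do its derivatives \cite{MZ1}. Set
\[
Lw:=(\tilde B(\bW)w_x-Aw)_x,\qquad Aw:=d\tilde F(\bW)w-(d\tilde B(\bW)w)\bW',
\]
and $A_*:=A_{11}-A_{12}b_2^{-1}b_1$. The profile equation gives $\tilde B(\bW)\bW''=A\bW'$, so $L\bW'=0$.

For any $C^1$ function $\delta$ with $\delta(0)=0$, the function $w(x,t):=F^0(\tilde U(x+\delta(t),t))-\bW(x)$ solves
\begin{equation}\label{perteq}
w_t-Lw=N_x+\dot\delta\,\bW',\qquad N=\dot\delta w+Q_1(x,w)[w,w]+Q_2(x,w)[w,w_x].
\end{equation}
The bilinear forms $Q_i$ come from Taylor's formula; they and their derivatives are bounded for small $w$. By the Leibniz rule, as long as $|w|_{W^{1,\infty}}$ is small,
\begin{equation}\label{Nbd}
|N|\lesssim(|w|_{W^{1,\infty}}+|\dot\delta|)\,|w|,\qquad |N|_{H^2}\lesssim(|w|_{W^{1,\infty}}+|\dot\delta|)\,|w|_{H^3}.
\end{equation}
Duhamel's formula reads
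\begin{equation}\label{duh}
w(t)=e^{tL}w_0+\int_0^te^{(t-\tau)L}N_x(\tau)\,d\tau+\delta(t)\bW'.
\end{equation}

\subsection{Linearized estimates}\label{s:lin}
Call a kernel $\theta(x,t;y)\geq0$, $t\geq0$, \emph{admissible} if it is continuous in $(x,y)$ and, uniformly in the free variables,
\begin{equation}\label{adm}
\theta\lesssim\jb t^{-1/2},\qquad \int\theta\,dx\lesssim1,\qquad\int\theta\,dy\lesssim1,\qquad\int_0^\infty\theta\,dt\lesssim1 .
\end{equation}
The last bound expresses that signals move with nonzero speed. The first three give, by interpolation,
\begin{equation}\label{young}
\Big|\int\theta(\cdot,t;y)f(y)\,dy\Big|_{L^p}\lesssim\jb t^{-\frac12(\frac1{p_0}-\frac1p)}|f|_{L^{p_0}},\qquad1\leq p_0\leq p\leq\infty .
\end{equation}
For $p_0=1$, Minkowski's inequality allows any finite measure in place of $f\,dy$.

\begin{proposition}\label{linear}
There are $\eta>0$, an admissible $\theta$, and a decomposition
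\begin{equation}\label{decomp}
e^{tL}f=\bW'\int e(y,t)f(y)\,dy+\int K(\cdot,t;y)f(y)\,dy+H(t)f,\qquad f\in H^1,\ t\geq0,
\end{equation}
in which $e$ is smooth in $t$ and vanishes for $t\leq1/2$, and
\begin{gather}
|H(t)f|_{L^2\cap L^\infty}\lesssim\jb t^{-2}|f|_{H^1},\label{Hbd}\\
|e|\lesssim1,\qquad|e_y|\lesssim\theta(0,t;y)+e^{-\eta|y|},\label{ebd}\\
|\mathcal K|\lesssim\theta(x,t;y),\qquad|\mathcal K_y|\lesssim\big(\jb t^{-1/2}+e^{-\eta|y|}\big)\theta(x,t;y).\label{Kbd}
\end{gather}
Here \eqref{Kbd} holds for $\mathcal K=K$ and $\mathcal K=K_x$, and, with $x=0$, for $\mathcal K=e_t$. The kernels are Lipschitz in $y$ on each half-line $y\gtrless0$, and may jump at $y=0$.
\end{proposition}

Fix a smooth function $\chi(t)$ equal to $0$ for $t\leq1/2$ and to $1$ for $t\geq1$.

\begin{remark}\label{oldrmk}
Proposition \ref{linear} is a weak form of the bounds of \cite{MZ1,RZ}, as recorded in \cite[\S2.2]{YZ2}. In the notation used there, take $K=\chi\tilde G$ and keep the error-function kernel $e$, reading its time cutoff as $\chi$ so that $\delta$ is differentiable. For $\theta$, take $\mathbf 1_{t\geq1/2}$ times the sum of $e^{-\eta(|x-y|+t)}$ and the Gaussians that appear. These have the form $t^{-1/2}e^{-(x-cy-at)^2/(Ct)}$ with $a,c\neq0$, so \eqref{adm} holds. Section \ref{s:nonlin} applies to any decomposition as in Proposition \ref{linear}, and so also covers the particular phase chosen in \cite{YZ2}.
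\end{remark}

\subsection{Auxiliary estimates and proof of Proposition \ref{linear}}\label{s:aux}
Let the superscripts $I$ and $II$ denote the first $n-r$ and last $r$ rows, and put $\mathbf b:=(b_1,b_2)(\bW)$. In terms of the flux $\Phi:=Aw-\tilde B(\bW)w'$ and $v:=\mathbf bw$, the equation $(\lambda-L)w=f$ becomes
\[
\Phi'=f-\lambda w,\qquad v'=(A^{II}+\mathbf b')w-\Phi^{II},\qquad(A^Iw,\mathbf bw)=(\Phi^I,v).
\]
The last relation determines $w$, because $A_*$ and $b_2$ are invertible. With $Y=(\Phi,v)$ and $\iota f=(f,0)$, we obtain the equivalent system
\begin{equation}\label{ode}
Y'=\bA(x,\lambda)Y+\iota f,\qquad w=J(x)Y.
\end{equation}
The matrix $\bA$ is affine in $\lambda$ and converges exponentially to limits $\bA_\pm(\lambda)$.

We use the following standard facts. In (F2) and (F3), $|\lambda|\leq2\rho$ with $\rho>0$ small. We take $2\eta<1$ smaller than the rate of convergence of the profile and the decay rates of the fast modes.

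\medskip
(F1) \emph{Energy estimates} (\cite[Propositions 4.7 and 4.8]{Z1}, \cite{Z2}). The operator $L$ generates a $C^0$ semigroup on $H^1$. Under ($\mathcal D$), the resolvent $R(\lambda)=(\lambda-L)^{-1}$ is uniformly bounded on $H^1$ for $\Re\lambda\geq0$ outside any neighborhood of the origin.

\smallskip
(F2) \emph{Matrix perturbation theory} \cite{MZ1,Z1}. Each $\bA_\pm(\lambda)$ has $r$ fast eigenvalues, bounded away from the imaginary axis, and $n$ slow eigenvalues $-\operatorname{sgn}(a_j^\pm)\nu_j^\pm(\lambda)$. The slow eigenvalues and their eigenprojections are analytic, and
\begin{equation}\label{nu}
\nu_j^\pm(\lambda)=\lambda/|a_j^\pm|-\kappa_j^\pm\lambda^2+O(\lambda^3),\qquad\kappa_j^\pm>0 .
\end{equation}

\smallskip
(F3) \emph{Conjugation} \cite[Lemma 2.6]{MeZ}. On $\pm x\geq0$, the equation $Y'=\bA Y$ has a fundamental matrix $P_\pm(x,\lambda)e^{x\bA_\pm(\lambda)}$. Here $P_\pm$ and $P_\pm^{-1}$ are bounded and analytic in $\lambda$, and $P_\pm-I$ and $\partial_xP_\pm$ are $O(e^{-2\eta|x|})$.

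\medskip
By (F2), the stable and unstable projections $\Pi^s_\pm$, $\Pi^u_\pm$ of $\bA_\pm$ extend analytically from $\Re\lambda>0$ to the disc. Let $X_+$ and $X_-$ be analytic bases of the ranges of $\Pi^s_+$ and $\Pi^u_-$, each column being either fast or a slow eigenvector. Together they have $n+r$ columns. Up to a nonvanishing analytic factor, the Evans function is
\begin{equation}\label{evans}
D=\det\bD,\qquad\bD(\lambda):=\mathcal Y(0^+,\lambda)-\mathcal Y(0^-,\lambda),
\end{equation}
where $\mathcal Y(x,\lambda):=\big(\mathbf 1_{x>0}P_+e^{x\bA_+}X_+,\ \mathbf 1_{x<0}P_-e^{x\bA_-}X_-\big)$.

By a \emph{mode} we mean a function of one of the forms
\[
m=c\,e^{-\nu|x-y|},\qquad m=c\,e^{-\nu|x|}e^{-\nu'|y|},
\]
where $c(x,y,\lambda)$ is bounded and is analytic in $|\lambda|<2\rho$. Each of $\nu,\nu'$ is either some $\nu_j^\pm(\lambda)$, giving a slow factor, or the constant $\eta$, giving a fast factor. A mode is \emph{fast} if it has no slow factor.

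\begin{lemma}\label{reslem}
For $\Re\lambda\geq0$ and $0<|\lambda|<2\rho$, the kernel of $R(\lambda)$ is
\[
\lambda^{-1}\bW'(x)E_\lambda(y)+K_\lambda(x,y)+G^\sharp_\lambda(x,y),
\]
where $G_\lambda^\sharp$ is a fast mode. Each of $K_\lambda$, $\partial_xK_\lambda$ and $E_\lambda$ is a finite sum of modes, is continuous and piecewise smooth off $y=0$, and has $y$-derivative of the form
\begin{equation}\label{dy}
\lambda m_1+e^{-\eta|y|}m_2+m_3 .
\end{equation}
The $m_i$ are finite sums of modes, those in $m_3$ being fast. For $E_\lambda$, the modes are evaluated at $x=0$, and $m_3=0$.
\end{lemma}

\begin{proof}
Take $y<0$; the other case is symmetric. Let $g(z)=e^{z\bA_-}\Pi_-^s$ for $z>0$ and $g(z)=-e^{z\bA_-}\Pi_-^u$ for $z<0$. By (F2), on each half-line $g$ is a sum of slow terms $c(\lambda)e^{-\nu_j^-|z|}$ and a fast part that is $O(e^{-2\eta|z|})$ with its derivatives. Put
\begin{equation}\label{green}
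\mathcal G^0(x,y):=\mathbf 1_{x<0}P_-(x)g(x-y)P_-(y)^{-1},\qquad
\mathcal G:=\mathcal G^0+\mathcal Y(x)\,\bD^{-1}\mathcal G^0(0^-,y).
\end{equation}
As a function of $x$, $\mathcal G$ solves $Y'=\bA Y$, with a unit jump at $x=y$ and no jump at $x=0$. It decays at $\pm\infty$, since $\Re\nu_j^\pm>0$ by \eqref{nu}. Hence $R(\lambda)$ has kernel $J\mathcal G\iota$.

(\emph{The pole.}) At $\lambda=0$, the function $\bar Y=(0,\mathbf b\bW')$ solves $Y'=\bA Y$, and $J\bar Y=\bW'$. Since $\bar Y$ decays at both ends, $\bar Y=\mathcal Y(\cdot,0)\gamma$ for a vector $\gamma$ with only fast components. Since $\bar Y$ is continuous, $\bD(0)\gamma=0$. The zero of $D$ is simple, so $\gamma$ spans $\ker\bD(0)$. By Cramer's rule, $\bD^{-1}-\lambda^{-1}\gamma\ell$ is analytic for some row vector $\ell$. Set $E_\lambda(y):=\ell\,\mathcal G^0(0^-,y)\iota$.

Because $\gamma$ is fast, the analytic function $\lambda^{-1}(J\mathcal Y(x,\lambda)\gamma-\bW'(x))$ and its $x$-derivative are $O(e^{-\eta|x|})$, by the maximum principle. So \eqref{green} shows that $J\mathcal G\iota-\lambda^{-1}\bW'E_\lambda$ and its $x$-derivative are finite sums of modes.

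(\emph{The diagonal.}) These two functions are continuous across $x=0$. Across $x=y$ they jump by $j_0=J(y)\iota$ and $j_1=(J'+J\bA)(y)\iota$. We remove both jumps by subtracting the fast mode
\[
G_\lambda^\sharp:=\mathbf 1_{x>y}\,e^{y-x}\big(j_0+(x-y)(j_0+j_1)\big),
\]
and call what is left $K_\lambda$.

(\emph{The $y$-derivative.}) The variable $y$ enters only through $g$, $P_-(y)^{-1}$ and $G_\lambda^\sharp$. Differentiating a slow term of $g$ produces a factor $\nu_j^-=O(\lambda)$, which gives $m_1$. Differentiating $P_-(y)^{-1}$ or the fast part of $g(-y)$ leaves a spare factor $e^{-\eta|y|}$, which gives $m_2$. Differentiating $G_\lambda^\sharp$ or the fast part of $g(x-y)$ gives $m_3$.
\end{proof}

Fix $\varphi\in C_c^\infty(-\rho,\rho)$ equal to $1$ on $[-\rho/2,\rho/2]$, and write
\[
\check m(x,t;y):=\frac1{2\pi}\int e^{ikt}\varphi(k)\,m(x,y,ik)\,dk,\qquad t\in\R .
\]

\begin{lemma}\label{modelem}
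There is an admissible $\theta$ such that every mode $m$ satisfies:
\begin{enumerate}
\item[(i)] $|\check m|\lesssim\theta$ for $t\geq0$;
\item[(ii)] $|\check m|\lesssim\jb t^{-1/2}\theta$ for $t\geq0$, if $m$ is fast or is $\lambda$ times a mode;
\item[(iii)] $\int_{-\infty}^1|\check m(x,\tau;y)|\,d\tau\lesssim\theta(x,t;y)$ for $0\leq t\leq1$.
\end{enumerate}
The constants are proportional to $\sup|c|$.
\end{lemma}

\begin{proof}
Let the travel time $\sigma(x,y)$ be the sum of $z/|a_j^\pm|$ over the slow factors $e^{-\nu_j^\pm z}$ of $m$. Let $d(x,y)$ be the sum of $z$ over its fast factors $e^{-\eta z}$. By \eqref{nu}, for small $\rho$,
\[
m=c\,e^{-\eta d}e^{-\lambda\sigma}e^{\psi},\qquad\Re\psi\leq\sigma\big(C(\Re\lambda)^2-c_0(\Im\lambda)^2\big),\quad c_0>0 .
\]
Hence, for $j=0,1$ and $|k|\leq\rho$,
\[
|\lambda^jc\,e^\psi|\lesssim\jb\sigma^{-j/2}e^{-c_0k^2\jb\sigma/4}\qquad\text{on the disc }|\lambda-ik|<\rho\jb\sigma^{-1/2}.
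\]
By Cauchy's estimates, the $l$th derivative of $\varphi(k)(\lambda^jc\,e^\psi)|_{\lambda=ik}$ has $L^1(dk)$ norm $O(\jb\sigma^{(l-j-1)/2})$. Integrating by parts $l=0$ and $l=4$ times against $e^{ik(t-\sigma)}$ gives
\begin{equation}\label{osc}
|(\lambda^jm)^\vee|\lesssim e^{-\eta d}\jb\sigma^{-(1+j)/2}\jb\xi^{-4},\qquad\xi:=(\sigma-t)\jb\sigma^{-1/2}.
\end{equation}

Define $\theta:=\sum e^{-\eta d}\jb\sigma^{-1/2}\jb\xi^{-2}$, the sum running over the finitely many forms a mode can have. Then (i) is clear. The inequality $\jb t\leq\jb\sigma\jb\xi$ gives $\theta\lesssim\jb t^{-1/2}$. It also gives (ii), since $\sigma=0$ for a fast mode. For $0\leq t\leq1$ we have $\jb\xi\sim\jb\sigma^{1/2}$. So the integral in (iii) is $O(e^{-\eta d}\jb\sigma^{-3/2})$ by \eqref{osc}, and this is the size of the corresponding term of $\theta$.

Finally, $|\partial_t\xi|=\jb\sigma^{-1/2}$, and $\partial_\sigma\xi\geq\frac12\jb\sigma^{-1/2}$ for $t\geq0$. Thus $\jb\sigma^{-1/2}\jb\xi^{-2}$ has bounded integrals in $t$ and in $\sigma$. The variable $x$ occurs in exactly one factor of a mode. If that factor is fast, $e^{-\eta d}$ is integrable in $x$. If it is slow, $\sigma$ is affine in $x$ on each of two half-lines, with slope $\pm1/|a_j^\pm|$. In both cases the integral in $x$ is bounded. The same holds for $y$, so $\theta$ is admissible.
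\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $f\in C_c^\infty$, and let $\Gamma$ be the imaginary axis, indented to the right inside $|\lambda|<\rho/2$. By (F1), $R(\lambda)f=\lambda^{-1}(f+R(\lambda)Lf)$ tends to zero as $|\lambda|\to\infty$ in $\Re\lambda\geq0$. We may therefore move the Laplace inversion contour to $\Gamma$. For $t>0$ this gives $e^{tL}=S_{\rm lo}(t)+S_{\rm hi}(t)$, where
\[
S_{\rm lo}(t)f=\frac1{2\pi i}\int_\Gamma e^{\lambda t}\varphi(\Im\lambda)R(\lambda)f\,d\lambda,\qquad
S_{\rm hi}(t)f=\frac1{2\pi}\,{\rm p.v.}\!\int e^{ikt}(1-\varphi(k))R(ik)f\,dk .
\]

(\emph{High frequencies.}) We argue as in the proof of the Gearhart--Pr\"uss theorem \cite[V.1.11]{EN}, with norms, inner products and adjoints taken in $H^1$. Fix $\omega>0$ above the growth bound of the semigroup. Plancherel's theorem on $\Re\lambda=\omega$, the identity $R(ik)=(I+\omega R(ik))R(\omega+ik)$, and (F1) give
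\[
\int_{|k|\geq\rho/2}\big(|R(ik)f|^2+|R(ik)^*f|^2\big)\,dk\lesssim|f|^2 .
\]
Since $\partial_kR(ik)=-iR(ik)^2$, two integrations by parts yield, for $h\in H^1$,
\[
t^2|(S_{\rm hi}(t)f,h)|\lesssim|f||h|+\int_{|k|\geq\rho/2}|R(ik)f|\,|R(ik)^*h|\,dk\lesssim|f||h| .
\]
For $0\leq t\leq1$, the operator $S_{\rm hi}=e^{tL}-S_{\rm lo}$ is bounded by (F1). Hence $|S_{\rm hi}(t)|_{H^1\to H^1}\lesssim\jb t^{-2}$.

(\emph{Low frequencies.}) Insert Lemma \ref{reslem}, and straighten $\Gamma$ in the terms without a pole. The kernel of $S_{\rm lo}$ is then $\bW'e^0+\check K+\check G^\sharp$, where
\[
e^0(y,t):=\frac1{2\pi i}\int_\Gamma e^{\lambda t}\varphi(\Im\lambda)E_\lambda(y)\frac{d\lambda}\lambda=\int_{-\infty}^t\check E(y,\tau)\,d\tau .
\]
The two expressions agree because they have the same $t$-derivative and both vanish as $t\to-\infty$. Identifying kernels with operators, set
\[
K:=\check K,\qquad e:=\chi e^0,\qquad H:=S_{\rm hi}+\check G^\sharp+(1-\chi)\bW'e^0 .
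\]
By \eqref{dy} and Lemma \ref{modelem}(i)--(ii), the kernels $K$, $K_x$ and $\check E$ satisfy \eqref{Kbd}. By (iii),
\begin{equation}\label{short}
|e^0|+|e^0_y|\lesssim\theta(0,t;y)\qquad\text{for }0\leq t\leq1,
\end{equation}
so $e_t=\chi\check E+\chi'e^0$ satisfies \eqref{Kbd} too. Every mode has $\int_\R|\check m|\,dt\lesssim1$ by \eqref{osc}, and \eqref{dy} gives
\[
e^0_y=\check m_1+e^{-\eta|y|}\int_{-\infty}^t\check m_2\,d\tau .
\]
This proves \eqref{ebd}. The bound \eqref{Hbd} follows from the bound on $S_{\rm hi}$, from \eqref{short}, and from $|\check G^\sharp|\lesssim\jb t^{-4}e^{-\eta|x-y|}$, which is \eqref{osc} with $\sigma=0$. Since $e(\cdot,t)=\int_0^te_t\,d\tau\in L^2$, the identity \eqref{decomp} extends to $f\in H^1$ by density.
\end{proof}

\subsection{Nonlinear damping estimate}
Derivatives are controlled by the same energy estimate as in \cite{YZ2}.

\begin{proposition}[\cite{Z1}]\label{damping}
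Under the hypotheses of Theorem \ref{main}, let $w$ solve \eqref{perteq} on $[0,T]$, with $|w|_{H^s}$ and $|\dot\delta|$ sufficiently small there. Then, for some $\beta>0$ and all $t\leq T$,
\[
|w(t)|_{H^s}^2\lesssim e^{-\beta t}|w_0|_{H^s}^2+\int_0^te^{-\beta(t-\tau)}\big(|w|_{L^2}^2+|\dot\delta|^2\big)(\tau)\,d\tau .
\]
\end{proposition}

\section{Nonlinear stability of Lax or undercompressive profiles}\label{s:nonlin}
By local existence theory \cite{K,Z1}, there is a solution $\tilde U\in\bar U+C([0,T_*);H^s)$, which continues as long as it stays in a small $H^s$ neighborhood of the translates of $\bar U$. Following \cite{ZH,MZ2}, define
\begin{equation}\label{delta}
\delta(t):=-\int e(y,t)w_0(y)\,dy-\int_0^t\!\!\int e(y,t-\tau)N_y(y,\tau)\,dy\,d\tau .
\end{equation}
The right side involves $N$ only at times $\tau\leq t-1/2$. So \eqref{delta} determines $\delta\in C^1$ step by step, starting from $\delta=0$ on $[0,1/2]$.

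This choice cancels the multiples of $\bW'$ in \eqref{duh} and \eqref{decomp}. What remains is $w=w^K+w^H$, the sum of the contributions of $K$ and $H$. Let $\mu$ be the finite measure $e^{-\eta|y|}dy$ plus a unit mass at $y=0$. Integrating by parts on each half-line $y\gtrless0$ and using \eqref{Kbd}, we find
\begin{equation}\label{major}
|w^K(x,t)|+|w^K_x(x,t)|\lesssim V(x,t),\qquad|\dot\delta(t)|\lesssim V(0,t),
\end{equation}
where $V=V_0+V_1+V_2$ and
\begin{align*}
V_0(x,t)&:=\int\theta(x,t;y)|w_0(y)|\,dy,\\
V_1(x,t)&:=\int_0^t\!\!\int\jb{t-\tau}^{-1/2}\theta(x,t-\tau;y)|N(y,\tau)|\,dy\,d\tau,\\
V_2(x,t)&:=\int_0^t\!\!\int\theta(x,t-\tau;y)|N(y,\tau)|\,d\mu(y)\,d\tau .
\end{align*}
The iteration carries only the decay rates:
\[
\zeta(T):=\sup_{0\leq t\leq T}\Big(\jb t^{1/4}|w(t)|_{H^s}+\jb t^{1/2}\big(|w(t)|_{W^{1,\infty}}+|\dot\delta(t)|\big)\Big).
\]

\begin{lemma}\label{key}
If $T<T_*$ and $\zeta(T)$ is sufficiently small, then, uniformly in $T$,
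\[
\zeta(T)+\sup_{t\leq T}|\delta(t)|+\sup_x\int_0^T\jb t^{-1/2}|w(x,t)|\,dt\lesssim\eps+\zeta(T)^2 .
\]
\end{lemma}

\begin{proof}
Write $\zeta=\zeta(T)$, $Z=\eps+\zeta^2$ and $M(\tau)=\int|N(y,\tau)|\,d\mu(y)$. We have $|w_0|_{L^1\cap H^s}\lesssim\eps$ and, by \eqref{Nbd},
\begin{equation}\label{source}
|N(y,\tau)|\lesssim\zeta\jb\tau^{-1/2}|w(y,\tau)|,\qquad M(\tau)\lesssim\zeta^2\jb\tau^{-1},\qquad|N(\tau)|_{H^2}\lesssim\zeta^2\jb\tau^{-3/4}.
\end{equation}
Hence \eqref{Hbd} gives
\begin{equation}\label{wH}
|w^H(t)|_{L^2\cap L^\infty}\lesssim\eps\jb t^{-2}+\zeta^2\int_0^t\jb{t-\tau}^{-2}\jb\tau^{-3/4}d\tau\lesssim Z\jb t^{-3/4}.
\end{equation}

(\emph{Vertical estimate.}) Fix $x$. Integrating $\theta$ in $t$ first, we obtain
\[
\int_0^T\jb t^{-1/2}(V_0+V_2)\,dt\lesssim|w_0|_{L^1}+\int_0^T\jb\tau^{-1/2}M(\tau)\,d\tau\lesssim Z .
\]
For $V_1$, use $\jb t\geq\jb{t-\tau}^{1/6}\jb\tau^{5/6}$ and apply the Cauchy--Schwarz inequality for the measure $\theta(x,t-\tau;y)\,dy\,d\tau\,dt$ on $0\leq\tau\leq t\leq T$:
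\[
\Big(\int_0^T\jb t^{-1/2}V_1\,dt\Big)^2\leq\Big(\iiint\theta\,\jb{t-\tau}^{-7/6}\jb\tau^{-7/6}\Big)\Big(\iiint\theta\,\jb\tau^{1/3}|N|^2\Big)\lesssim\zeta^4 .
\]
Here we integrated $\theta$ in $y$ in the first factor and in $t$ in the second, and used $\jb\tau^{1/3}|N|_{L^2}^2\lesssim\zeta^4\jb\tau^{-7/6}$. With \eqref{major} and \eqref{wH}, this gives $\int_0^T\jb t^{-1/2}|w(x,t)|\,dt\lesssim Z$. Integrating against $\mu$ and using the first bound in \eqref{source}, we conclude that
\begin{equation}\label{mass}
\int_0^TM(\tau)\,d\tau\lesssim\zeta Z\lesssim Z .
\end{equation}

(\emph{Decay of $V$.}) Let $p\in\{2,\infty\}$ and $\alpha=\frac12(1-\frac1p)$. Apply \eqref{young} with $p_0=1$ to $V_0$ and $V_2$, and with $p_0=2$ to $V_1$:
\[
|V(t)|_{L^p}\lesssim\eps\jb t^{-\alpha}+\zeta^2\int_0^t\jb{t-\tau}^{-\alpha-1/4}\jb\tau^{-3/4}d\tau+\int_0^t\jb{t-\tau}^{-\alpha}M(\tau)\,d\tau\lesssim Z\jb t^{-\alpha}.
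\]
In the last integral we used \eqref{mass} for $\tau\leq t/2$, and $M\lesssim\zeta^2\jb t^{-1}$ for $\tau\geq t/2$. For $p=\infty$ the bound holds at every $x$. By \eqref{major} and \eqref{wH},
\[
|w|_{L^2}\lesssim Z\jb t^{-1/4},\qquad|w|_{L^\infty}+|w_x^K|_{L^\infty}+|\dot\delta|\lesssim Z\jb t^{-1/2}.
\]

(\emph{Derivative bounds.}) Proposition \ref{damping} now gives $|w|_{H^s}\lesssim Z\jb t^{-1/4}$. Comparing $w_x$ with the difference quotient of $w=w^K+w^H$ at step $h=\jb t^{-1/4}$, we get
\[
|w_x|_{L^\infty}\leq|w^K_x|_{L^\infty}+2h^{-1}|w^H|_{L^\infty}+h|w_{xx}|_{L^\infty}\lesssim Z\jb t^{-1/2}.
\]
Thus $\zeta\lesssim Z$.

(\emph{Phase bound.}) Integrate by parts in \eqref{delta}. By \eqref{ebd}, \eqref{young}, \eqref{source} and \eqref{mass},
\[
|\delta(t)|\lesssim\eps+\zeta^2\int_0^t\jb{t-\tau}^{-1/4}\jb\tau^{-3/4}d\tau+\int_0^tM(\tau)\,d\tau\lesssim Z.\qedhere
\]
\end{proof}

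\begin{proof}[Proof of Theorem \ref{main}]
The function $\zeta$ is continuous. For some $C_0$ we have $\zeta(0)\leq C_0\eps$ and, by Lemma \ref{key}, $\zeta\leq C_0(\eps+\zeta^2)$ as long as $\zeta$ is small. If $\eps$ is small enough, $\zeta$ can therefore never reach the value $2C_0\eps$. So $|w|_{H^s}$ stays small, $T_*=\infty$, and all three quantities in Lemma \ref{key} are $O(\eps)$ for every $T$.

This proves \eqref{rates} and \eqref{vert} with $w$ in place of $u$, the range $2<p<\infty$ following by interpolation. Finally, $u=(F^0)^{-1}(\bW+w)-(F^0)^{-1}(\bW)$. Hence $|u|\lesssim|w|$ and $|u_x|\lesssim|w|+|w_x|$ pointwise, and $|u|_{H^s}\lesssim|w|_{H^s}$, so the same bounds hold for $u$.
\end{proof}

\begin{thebibliography}{ABYZ}

\bibitem[ABYZ]{ABYZ} J. Alexopoulos, J. B\"arlin, Z. Yang, and K. Zumbrun, \emph{Stability of discontinuous shock profiles of general relaxation systems}, arXiv:2612.24679.

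\bibitem[BHLZ]{BHLZ} B. Barker, J. Humpherys, G. Lyng, and K. Zumbrun, \emph{Balanced flux formulations for multidimensional Evans function computations for viscous shocks}, arXiv:1703.02099.

\bibitem[EN]{EN} K.-J. Engel and R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem[HZ]{HZ} P. Howard and K. Zumbrun, \emph{Stability of undercompressive shock profiles}, J. Differential Equations 225 (2006), 308--360.

\bibitem[K]{K} S. Kawashima, \emph{Systems of a hyperbolic--parabolic composite type, with applications to the equations of magnetohydrodynamics}, thesis, Kyoto University, 1983.

\bibitem[MZ1]{MZ1} C. Mascia and K. Zumbrun, \emph{Pointwise Green function bounds for shock profiles of systems with real viscosity}, Arch. Ration. Mech. Anal. 169 (2003), 177--263.

\bibitem[MZ2]{MZ2} C. Mascia and K. Zumbrun, \emph{Stability of large-amplitude viscous shock profiles of hyperbolic--parabolic systems}, Arch. Ration. Mech. Anal. 172 (2004), 93--131.

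\bibitem[MeZ]{MeZ} G. M\'etivier and K. Zumbrun, \emph{Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems}, Mem. Amer. Math. Soc. 175 (2005), no. 826.

\bibitem[RZ]{RZ} M. Raoofi and K. Zumbrun, \emph{Stability of undercompressive viscous shock profiles of hyperbolic--parabolic systems}, J. Differential Equations 246 (2009), 1539--1567.

\bibitem[YZ1]{YZ1} Z. Yang and K. Zumbrun, \emph{Stability of hydraulic shock profiles}, Arch. Ration. Mech. Anal. 235 (2020), 195--285.

\bibitem[YZ2]{YZ2} Z. Yang and K. Zumbrun, \emph{Orbital stability of undercompressive viscous shock waves under $L^1\cap H^4$ perturbation}, arXiv:2501.18789.

\bibitem[Z1]{Z1} K. Zumbrun, \emph{Stability of large-amplitude shock waves of compressible Navier--Stokes equations}, Handbook of Mathematical Fluid Dynamics III, North-Holland, 2004, 311--533. Numbering as in arXiv:math-ph/0312054.

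\bibitem[Z2]{Z2} K. Zumbrun, \emph{Planar stability criteria for viscous shock waves of systems with real viscosity}, Hyperbolic Systems of Balance Laws, Lecture Notes in Math. 1911, Springer, 2007, 229--326.

\bibitem[ZH]{ZH} K. Zumbrun and P. Howard, \emph{Pointwise semigroup methods and stability of viscous shock waves}, Indiana Univ. Math. J. 47 (1998), 741--871.

\end{thebibliography}

\end{document}
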